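\documentclass{amsart}
\usepackage{amssymb,amsmath,latexsym,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\del}{\backslash}
\DeclareMathOperator{\cl}{cl}

\title[Lattice Path Matroids: A Short Proof]{Lattice Path Matroids:
  A Short Proof of the Excluded-Minor Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of Bonin's excluded-minor
  theorem for lattice path matroids. It uses the sets whose
  restriction and contraction are both connected, and it needs no
  earlier structure theory of the class.
\end{abstract}

\maketitle

\section{Introduction}

Any family of pairwise incomparable intervals in a finite linear order
presents a transversal matroid. The matroids that arise this way form
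the class $\mathcal{L}$ of lattice path matroids. This class is closed
under minors, and J.~Bonin~\cite{bonin} determined its excluded
minors. We give a new proof of that theorem. Section~\ref{sec:back}
shows that a connected matroid lies outside $\mathcal{L}$ exactly when
it has one of two simple configurations, and Section~\ref{sec:main}
finds the excluded minors that have each of them. Apart from
elementary matroid theory, we assume only Tutte's lemma on removing an
element from a connected matroid.

Lattice path matroids were studied by J.~Bonin, A.~de Mier, and
M.~Noy~\cite{lpm1}. Bonin and de Mier~\cite{lpm2} found all of the
excluded minors, leaving open whether there were others. They also
characterized the connected members of $\mathcal{L}$ by four
conditions on their fundamental flats and other connected flats. The
proof in~\cite{bonin}, which is the only earlier one that we know,
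shows that an unlisted excluded minor $M$ would satisfy those
conditions. It analyzes parallel connections using interval
presentations of minors, deduces that all minors $M\del x$, $M/x$, and
$M\del x/y$ are connected, and then extends the theory of fundamental
flats to $M$. Related excluded-minor theorems are due to J.~Oxley,
K.~Prendergast, and D.~Row~\cite{opr} for nested matroids, and to
Bonin, C.~Chun, and T.~Fife~\cite{bcf} for lattice path polymatroids.

Like Bonin, we follow certain flats of an excluded minor into its
single-element minors. We use the flacets of E.~M.~Feichtner and
B.~Sturmfels~\cite{fs}. E.~Delucchi and M.~Dlugosch~\cite{dd} showed
that, for connected members of $\mathcal{L}$, the nontrivial flacets
are the fundamental flats. The advantage of flacets is that they
determine \emph{every} connected matroid, and they respect duality by
definition. As a result, none of the three stages just described is
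needed, and only a symmetric form of the first two conditions
of~\cite[Theorem~5.10]{lpm2} remains. Our description of path orders
is the linear analogue of two known descriptions of positroid orders:
one by flacets, due to F.~Ardila, F.~Rinc\'on, and
L.~Williams~\cite{arw1}, and one by disjoint circuits and cocircuits,
which goes back to I.~da Silva (see~\cite{arw2}).

\section{Background}\label{sec:back}

Our notation follows~\cite{ox}. Unless another matroid is indicated,
$E$, $r$, and $\cl$ refer to $M$, and an \emph{$r$-set} is a subset of
$E$ with $r(M)$ elements.

\subsection{Connectivity}

We write $x\sim y$ if $x$ and $y$ are in the same component. For
distinct elements, this means that some circuit, or equivalently some
cocircuit, contains both. A \emph{separator} is a union of components,
or equivalently a set $S$ with $r(S)+r(E-S)=r(M)$. The first lemma is
due to Tutte; see~\cite[Theorem~4.3.1]{ox}.

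\begin{lemma}\label{lem:tutte}
  If $M$ is connected and $e\in E$, then $M\del e$ or $M/e$ is
  connected.
\end{lemma}

\begin{lemma}\label{lem:sep}
  Let $M$ be connected, let $e\in E$, and let
  $\emptyset\ne S\subsetneq E-e$. If $S$ is a separator of $M\del e$,
  then $e\notin\cl(S)$. If $S$ is a separator of $M/e$, then
  $e\in\cl(S)$.
\end{lemma}

\begin{proof}
  Let $S'=E-(S\cup e)$. In the first case $r(S)+r(S')=r(M)$, so
  $e\in\cl(S)$ would make $S'$ a separator of $M$. In the second case
  $r(S\cup e)+r(S'\cup e)=r(M)+1$, so $e\notin\cl(S)$ would make $S$ a
  separator of $M$.
\end{proof}

\subsection{Flacets}

We add a size condition to the definition in~\cite{fs} in order to
discard trivial cases.

\begin{dfn}
  A \emph{flacet} of $M$ is a set $F\subseteq E$ such that each of
  $M|F$ and $M/F$ is connected and has at least two elements. A
  \emph{side} of $M$ is a flacet or the complement of a flacet. A
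  \emph{tripod} is a set of three pairwise disjoint sides.
\end{dfn}

The flacets of $M^*$ are the complements of those of $M$, so $M$ and
$M^*$ have the same sides. If $F$ is a flacet, then $M|F$ has no
coloops and $M/F$ has no loops. Thus $F$ is a dependent flat, and
$e\in\cl(F-e)$ if and only if $e\in F$. This gives the following rule,
which we use without further mention.

\begin{quote}
  If $M'$ is obtained by deleting or contracting $e$, then the pair
  $M'|(F-e)$, $M'/(F-e)$ is obtained from the pair $M|F$, $M/F$ by
  applying that operation to the member that contains $e$ and leaving
  the other unchanged.
\end{quote}

The next lemma follows from the description of the facets of the base
polytope in~\cite{fs}. We give a direct proof.

\begin{lemma}\label{lem:bases}
  If $M$ is connected, then its bases are the $r$-sets $B$ with
  $|B\cap F|\leq r(F)$ for all flacets $F$.
\end{lemma}

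\begin{proof}
  Bases satisfy these inequalities. Suppose that the $r$-set $B$ is
  not a basis. Then $|E|\geq 2$, so $M$ has no loops or coloops. Take
  a circuit $C\subseteq B$. Since $|B-C|<r(M/C)$, some component $K$
  of $M/C$ has $|B\cap K|<r_{M/C}(K)$. Let $F=E-K$. The matroid
  $M/F=(M/C)|K$ is connected and has rank $r(M)-r(F)$, so
  $|B\cap F|>r(F)$. Also $|F|\geq|C|\geq 2$, and $|K|\geq 2$ because
  $M/F$ has positive rank and no coloops.

  If $M|F$ were disconnected, it would have a component $L$ disjoint
  from $C$. Then $L$ would be a separator of $(M|F)/C=(M/C)\del K$,
  and hence of $M/C$. This would give
  $r(L)=r_{M/C}(L)=r(M)-r(E-L)$, which is impossible since $M$ is
  connected. So $F$ is a flacet.
\end{proof}

Subsets $S$ and $V$ of $E$ \emph{cross} if $S\cap V$, $S-V$, $V-S$,
and $E-(S\cup V)$ are all nonempty. Replacing a set by its complement
does not affect crossing. By a \emph{segment} of a linear order we
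mean an initial or final interval. Two segments never cross, and no
three nonempty segments are pairwise disjoint. The converse below is a
special case of the tree representation of cross-free
families~\cite{eg}. Minimality of sides refers to inclusion.

\begin{lemma}\label{lem:chain}
  Suppose that no two flacets of $M$ cross.
  \begin{itemize}
  \item[(i)] If $S$ is a minimal side and $V$ is any side, then
    $S\subseteq V$ or $S\subseteq E-V$.
  \item[(ii)] If $M$ has no tripod, then there is a linear order on
    $E$ in which all flacets are segments.
  \end{itemize}
\end{lemma}

\begin{proof}
  If $S$ met both $V$ and $E-V$, then, since it does not cross $V$, it
  would properly contain one of them. This proves (i).

  For (ii), we may assume that there is a side. Take a minimal side
  $S$. If two sides $V$ and $V'$ that contain $S$ were incomparable,
  then $V\cup V'=E$, so $\{S,E-V,E-V'\}$ would be a tripod. Thus the
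  sides that contain $S$ form a chain. Order $E$ so that they are
  initial intervals. By (i), the other sides are their complements.
\end{proof}

\subsection{Path orders}

A linear order on $E$ is a \emph{path order} of $M$ if $M$ is the
transversal matroid of a family of intervals $J_i=[a_i,b_i]$, for
$1\leq i\leq r$, with $a_1<\cdots<a_r$, $b_1<\cdots<b_r$, and
$a_i\leq b_i$. The $a_i$ form a transversal, so $r=r(M)$. By
definition, $M\in\mathcal{L}$ if and only if $M$ has a path order.
Concatenating orders shows that $\mathcal{L}$ is closed under direct
sums. The equivalence of (a) and (b) below is the lattice path
description of bases from~\cite{lpm1}.

\begin{prop}\label{prop:order}
  Consider the following properties of a linear order on $E$.
  \begin{itemize}
  \item[(a)] It is a path order of $M$.
  \item[(b)] For each $r$-set $B$ that is not a basis, some segment
    $Q$ has $|B\cap Q|>r(Q)$.
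  \item[(c)] Whenever a circuit $C$ and a cocircuit $C^*$ are
    disjoint, some segment contains $C$ and is disjoint from $C^*$.
  \item[(d)] Every flacet is a segment.
  \end{itemize}
  Then $\mathrm{(a)}\Leftrightarrow\mathrm{(b)}\Rightarrow
  \mathrm{(c)}\Rightarrow\mathrm{(d)}$. If $M$ is connected, all four
  are equivalent.
\end{prop}

\begin{proof}
  Write the elements of an $r$-set $B$ as $x_1<\cdots<x_r$.

  Assume (a). If $x_i<a_i$, then the segment $Q=\{e:e<a_i\}$ meets
  none of $J_i,\ldots,J_r$, so $r(Q)<i\leq|B\cap Q|$. The case
  $x_i>b_i$ is symmetric. Hence $B$ is a basis if and only if
  $x_i\in J_i$ for all $i$, and (b) holds.

  Assume (b). Let $a_i$ and $b_i$ be the least and greatest values of
  $x_i$ over all bases. Both sequences increase strictly, and each
  basis is a transversal of the intervals $[a_i,b_i]$. Conversely, by
  the last paragraph, any transversal $B$ has $a_i\leq x_i\leq b_i$
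  for all $i$. If $B$ has $i>0$ elements in an initial interval $Q$,
  then $a_i\in Q$, so some basis has at least $i$ elements in $Q$, and
  so $r(Q)\geq i$. Final intervals are symmetric. Thus $B$ is a basis,
  and (a) holds.

  To derive (c) from (b), fix $a\in C$ and extend $C-a$ to a basis $I$
  of the hyperplane $E-C^*$. The $r$-set $I\cup a$ is dependent, so
  some segment $Q$ has $|(I\cup a)\cap Q|>r(Q)$. For $x\in C$, the set
  $(I\cup a)-x$ is independent, so $x\in Q$. For $y\in C^*$, the set
  $I\cup y$ is independent and $|I\cap Q|\geq r(Q)$, so $y\notin Q$.

  Assume (c), which is a self-dual condition. If a flacet $F$ is not a
  segment, then, after passing to $M^*$ and $E-F$ if necessary, there
  are elements $x<y<z$ with $x,z\in F$ and $y\notin F$. A circuit of
  $M|F$ through $x$ and $z$ and a cocircuit of $M/F$ through $y$ are a
  circuit and a cocircuit of $M$ that violate (c). So (d) holds.

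  For connected $M$, Lemma~\ref{lem:bases} shows that (d) implies (b).
\end{proof}

The first assertion of the next corollary is known~\cite{lpm1,lpm2}.

\begin{cor}\label{cor:char}
  The class $\mathcal{L}$ is closed under minors and duality. No
  member of $\mathcal{L}$ has crossing flacets or a tripod, and every
  connected matroid that has neither is in $\mathcal{L}$.
\end{cor}

\begin{proof}
  Property (c) passes from $M$ to $M\del e$, since circuits of
  $M\del e$ are circuits of $M$ and, for each cocircuit $C^*$ of
  $M\del e$, either $C^*$ or $C^*\cup e$ is a cocircuit of $M$. Being
  self-dual, it passes to every minor $N$ of $M$ or $M^*$. So if
  $M\in\mathcal{L}$, then each component of $N$ is in $\mathcal{L}$ by
  Proposition~\ref{prop:order}, and therefore $N\in\mathcal{L}$. The
  other assertions follow from that proposition and
  Lemma~\ref{lem:chain}(ii).
\end{proof}

\section{The Excluded Minors}\label{sec:main}

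Let $M+x$ be the free extension of $M$ by $x$, and let $T_n(M)$ be its
truncation to rank $n$. Set $P_n=T_n(U_{n-1,n}\oplus U_{n-1,n})$, and
let $P'_n$ be the result of applying $T_n$ to the parallel connection
of two copies of $U_{n-1,n}$. For a matroid $N$, set
\[
  \widehat{N}=(N\oplus U_{1,1})+x.
\]
The bases of $\widehat{N}$ are the sets of size $r(N)+1$ whose
intersection with $E(N)$ is independent in $N$. Hence this
construction commutes with deleting or contracting an element of $N$
that is neither a loop nor a coloop.

\begin{thm}[Bonin~\cite{bonin}]\label{thm:main}
  The lattice path matroids are exactly the matroids with no minor
  isomorphic to one of the following:
  \begin{enumerate}
  \item $A_n=P'_n+x$, where $n\geq 3$;
  \item $B_{n,k}=T_n(U_{n-1,n}\oplus U_{n-1,n}\oplus U_{k-1,k})$ and
    $C_{n+k,k}=B_{n,k}^*$, where $n\geq k\geq 2$;
  \item $D_n=\widehat{P_{n-1}}$ and $E_n=D_n^*$, where $n\geq 4$;
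  \item the wheel $\mathcal{W}_3$ and the whirl $\mathcal{W}^3$;
  \item $R_3=\widehat{P_2+y}$ and $R_4=R_3^*$.
  \end{enumerate}
\end{thm}

The matroids in (5) are specified by a figure in~\cite{bonin}. One
obtains $R_3$ from $U_{2,4}$ by making parallel extensions at two
elements and a series extension at a third. The matroid $A_n$ has rank
$n$ and $2n$ elements, and its only dependent $n$-sets are two
circuit-hyperplanes with one common element.

By Corollary~\ref{cor:char} and closure under direct sums, an excluded
minor of $\mathcal{L}$ is connected, it has crossing flacets or a
tripod, and its dual is also an excluded minor. The proof proceeds as
follows.
\begin{itemize}
\item[(3.1)] Each listed matroid lies outside $\mathcal{L}$.
\item[(3.2)] An excluded minor with crossing flacets is in item (1) or
  (4).
\item[(3.3)] Any other excluded minor has exactly three flacets.
\item[(3.4)] A numerical reduction then leads to item (2), (3), or
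  (5).
\end{itemize}

\subsection{The listed matroids}

\begin{lemma}\label{lem:notin}
  None of the matroids in items (1)--(5) is in $\mathcal{L}$.
\end{lemma}

\begin{proof}
  By Corollary~\ref{cor:char}, it suffices to find crossing flacets or
  a tripod, and to treat one matroid in each dual pair. Each of $A_n$,
  $\mathcal{W}_3$, and $\mathcal{W}^3$ has two crossing
  circuit-hyperplanes, and these are flacets.

  Recall that a loopless matroid with a spanning circuit is connected.
  Contracting any of the three defining circuits of $B_{n,k}$ gives
  such a matroid, so these circuits form a tripod. Now let $N$ be
  $P_2+y$, or $P_{n-1}$ with $n\geq 4$. The two defining circuits of
  $N$ are flacets of $\widehat{N}$ for the same reason. So is $E(N)$,
  since $N$ is connected and $\widehat{N}/E(N)\cong U_{1,2}$. The two
  circuits and the complement of $E(N)$ form a tripod.
\end{proof}

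\subsection{Crossing flacets}

\begin{lemma}\label{lem:cross}
  Let $F$ and $G$ be crossing flacets of an excluded minor $M$ of
  $\mathcal{L}$. Then $|F\cap G|=|E-(F\cup G)|=1$, both $F$ and $G$
  are circuit-hyperplanes, and $r(M)\geq 3$.
\end{lemma}

\begin{proof}
  Let $M'$ be $M\del e$ or $M/e$ for some $e\in E$. Let
  $a\in F\cap G$, $b\in F-G$, $c\in G-F$, and $d\in E-(F\cup G)$ be
  different from $e$. The four relations
  \begin{equation}\label{eq:four}\tag{$*$}
    \begin{aligned}
      a&\sim b \text{ in } M'|(F-e), &\qquad
      c&\sim d \text{ in } M'/(F-e),\\
      a&\sim c \text{ in } M'|(G-e), &
      b&\sim d \text{ in } M'/(G-e)
    \end{aligned}
  \end{equation}
  cannot all hold. Indeed, $M'$ has a path order. By
  Proposition~\ref{prop:order}(c), the first row would give a segment
  that contains $a,b$ and avoids $c,d$, and the second row would give
  one that contains $a,c$ and avoids $b,d$. These segments would
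  cross.

  Take $e\in F\cap G$, and suppose that $S=(F\cap G)-e$ is nonempty.
  The two contractions in~\eqref{eq:four} are $M/F$ and $M/G$, which
  are connected. Therefore, if one of $M'|(F-e)$ and $M'|(G-e)$ is
  connected, then $S$ is a separator of the other. By
  Lemma~\ref{lem:tutte}, we can write $\{M\del e,M/e\}=\{M',M''\}$
  with $M'|(F-e)$ connected. Then $S$ is a proper nonempty separator
  of $M'|(G-e)$. By Lemma~\ref{lem:tutte} again, $M''|(G-e)$ is
  connected, so $S$ is also a proper nonempty separator of
  $M''|(F-e)$. Applying Lemma~\ref{lem:sep} to $M|G$ and to $M|F$
  gives both $e\in\cl(S)$ and $e\notin\cl(S)$. This contradiction
  shows that $F\cap G$ is a singleton $\{a\}$. By duality,
  $E-(F\cup G)$ is a singleton $\{d\}$.

  Now take $e\in F-G$. Since $G$ is a flat, $e$ is not parallel to
  $a$; in particular, $|F|\geq 3$. This time $M'/(F-e)=M/F$ and
  $M'|G=M|G$ are connected. So, by~\eqref{eq:four}, if $M'/G$ is
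  connected, then $\{a\}$ is a component of $M'|(F-e)$. But $a$ is
  neither a loop nor a coloop of $(M|F)/e$, so $(M/G)/e$ is
  disconnected. Hence $(M/G)\del e$ is connected, and $a$ is a coloop
  of $M|(F-e)$. As this holds for all $e\in F-a$, a circuit of $M|F$
  through $a$ must be all of $F$. So $F$, and by symmetry $G$, is a
  circuit. By duality, both are hyperplanes.
\end{proof}

\begin{lemma}\label{lem:crosslist}
  An excluded minor $M$ of $\mathcal{L}$ with crossing flacets is
  $\mathcal{W}_3$, $\mathcal{W}^3$, or $A_n$ for some $n\geq 3$.
\end{lemma}

\begin{proof}
  Keep the notation $F,G,a,d$ from the last proof, and let $n=r(M)$.
  If $F$ and $G$ are the only flacets, then $M\cong A_n$ by
  Lemma~\ref{lem:bases}. Let $H$ be another flacet. As a dependent
  proper flat, $H$ is incomparable to the circuit-hyperplanes $F$ and
  $G$.

  Suppose that $H$ does not cross $F$. Then $H\cap F=\emptyset$ or
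  $H\cup F=E$, and by duality we may assume the former. Thus
  $H\subseteq(G-a)\cup d$. Since $H\not\subseteq G$ and $|H|\geq 2$,
  the set $H$ contains $d$ and meets $G$. It also avoids $F$, so it
  crosses $G$. Lemma~\ref{lem:cross} now gives
  $n=|H|=|H\cap G|+1=2$, a contradiction.

  So $H$ crosses $F$ and, by symmetry, $G$. By Lemma~\ref{lem:cross},
  $H$ is a circuit-hyperplane with one element in each of $F$ and $G$.
  Hence $n=3$ and $H=\{b,c,d\}$ with $b\in F-a$ and $c\in G-a$.
  Distinct lines of this form share only $d$, so there are at most
  two. By Lemma~\ref{lem:bases}, $M\cong\mathcal{W}^3$ if there is
  one, and $M\cong\mathcal{W}_3$ if there are two.
\end{proof}

\subsection{Tripods}

In this subsection, $M$ is an excluded minor of $\mathcal{L}$ with no
crossing flacets, and $\{X,Y,Z\}$ is a tripod of $M$. By
Lemma~\ref{lem:chain}(i), permuting the elements of a minimal side $S$
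fixes every flacet. By Lemma~\ref{lem:bases}, each such permutation is
therefore an automorphism of $M$, and so of any minor whose ground set
contains $S$.

\begin{lemma}\label{lem:prune}
  Let $S$ be a minimal side, let $e\in S$, and let $V$ be a side other
  than $S$ and $E-S$. If $S$ is a flacet, then $V-e$ is a side of
  $M\del e$. If $E-S$ is a flacet, then $V-e$ is a side of $M/e$.
\end{lemma}

\begin{proof}
  The two assertions are dual, so let $S$ be a flacet. We may assume
  that $V$ is a flacet. One of $M|V$ and $M/V$, say $N$, has
  $S\subsetneq E(N)$. Then $|E(N)|\geq 3$, so it suffices to show that
  $N\del e$ is connected.

  Some circuit $C$ of $N$ meets both $S$ and $E(N)-S$. Since $S$ is
  dependent in $N$, it is not contained in $C$. After permuting $S$,
  we may assume that $e\notin C$. For $x\in C\cap S$, transposing $x$
  and $e$ shows that $(C-x)\cup e$ is a circuit of $N$. So the
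  component of $N\del e$ that contains $C$ spans $e$ in $N$. By
  Lemma~\ref{lem:sep}, this component is all of $E(N)-e$.
\end{proof}

\begin{lemma}\label{lem:three}
  The only sides of $M$ are $X$, $Y$, $Z$, and their complements. For
  each $S\in\{X,Y,Z\}$, exactly one of $S$ and $E-S$ is a flacet. In
  the first case $S$ is a circuit, and in the second it is a
  cocircuit.
\end{lemma}

\begin{proof}
  The complement of a member of a tripod is not a minimal side. So if
  some minimal side were missing from some tripod,
  Lemma~\ref{lem:prune} would give a tripod in a proper minor of $M$,
  contrary to Corollary~\ref{cor:char}. Since each side contains a
  minimal one, it follows that $X$, $Y$, and $Z$ are the minimal sides
  and that they form the only tripod. For any side $V$,
  Lemma~\ref{lem:chain}(i) shows that one of $V$ and $E-V$ is disjoint
  from two of $X,Y,Z$. It forms a tripod with those two, so it is the
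  third.

  For the rest, we may assume by duality that $S$ is a flacet. Fix
  $e\in S$. By Lemma~\ref{lem:prune}, the other two members of the
  tripod are sides of $M\del e$, so $S-e$ is not. The connected
  matroid $M|S$ is uniform, since all permutations of $S$ are
  automorphisms. If $S$ were not a circuit, then $M|(S-e)$ would be
  connected with at least two elements, and $S-e$ would be a flacet of
  $M\del e$. So $S$ is a circuit.

  Suppose that $E-S$ is also a flacet. By duality, $S$ is also a
  cocircuit, so $M/(E-S)\cong U_{1,|S|}$. A $2$-circuit that is a
  cocircuit is a separator, so $|S|\geq 3$. But then $E-S$ is a flacet
  of $M\del e$, which again makes $S-e$ a side.
\end{proof}

\subsection{The final reduction}

\begin{lemma}\label{lem:last}
  An excluded minor $M$ of $\mathcal{L}$ with no crossing flacets has
  a minor in item (2), (3), or (5).
\end{lemma}

\begin{proof}
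  Let $\{X,Y,Z\}$ be the tripod of $M$. These three items are closed
  under duality, so we may assume that $X$ and $Y$ are flacets.
  Consider matroids of the form
  \[
    N=T_s(U_{n_1-1,n_1}\oplus\cdots\oplus U_{n_m-1,n_m}\oplus U_{w,w}),
  \]
  where $n_1\geq\cdots\geq n_m\geq 2$ and $w\geq 0$.
  Lemmas~\ref{lem:bases} and~\ref{lem:three} leave two cases.
  \begin{itemize}
  \item If $Z$ is a flacet, then the bases of $M$ are the $r$-sets
    that contain none of $X,Y,Z$. So $N=M$ has this form, with $m=3$.
  \item If $E-Z$ is a flacet, then the bases of $M$ are the $r$-sets
    that meet $Z$ and contain neither $X$ nor $Y$. So $N=M\del Z$ has
    this form, with $m=2$, and deleting all but two elements of $Z$
    from $M$ gives $\widehat{N}$.
  \end{itemize}
  In both cases the $m$ circuits are proper flats of $N$, and $N$ is
  connected. Hence
  \begin{equation}\label{eq:range}\tag{$**$}
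    n_1\leq s<t, \qquad\text{where } t=w+\sum_{i=1}^m(n_i-1).
  \end{equation}

  Each of the following operations gives a matroid of the same form,
  with the same $m$, that satisfies~\eqref{eq:range} after the $n_i$
  are reordered.
  \begin{itemize}
  \item[(i)] If $w>0$ and $s>n_1$, contract an element of $U_{w,w}$.
    This lowers $w$ and $s$ by one.
  \item[(ii)] If $w>0$ and $s<t-1$, delete an element of $U_{w,w}$.
    This lowers $w$ by one.
  \item[(iii)] If $n_1>2$ and $s>n_2$, contract an element of the
    first circuit. This lowers $n_1$ and $s$ by one.
  \end{itemize}
  These matroids have no loops or coloops, so the operations commute
  with $N\mapsto\widehat{N}$. Apply them until none is available, and
  keep the same notation for the result. Then $M$ has the minor $N$ if
  $m=3$, and the minor $\widehat{N}$ if $m=2$. Since (iii) is
  unavailable, either $n_1=2$ or $s=n_2$; in both cases $n_1=n_2$.

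  Suppose that $w>0$. Since (i) and (ii) are unavailable,
  $n_1=s=t-1$, that is, $w+\sum_{i\geq 2}(n_i-1)=2$. So $w=1$ and
  $m=n_2=n_1=s=2$. Thus $N\cong P_2+y$ and $\widehat{N}\cong R_3$.

  Suppose that $w=0$. If $n_1=2$, then~\eqref{eq:range} gives
  $2\leq s<m\leq 3$. So $n_1=n_2=s$ in any case. If $m=3$, then
  $N\cong B_{s,n_3}$. If $m=2$, then $N\cong P_s$,
  and~\eqref{eq:range} gives $s\geq 3$, so $\widehat{N}\cong D_{s+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Corollary~\ref{cor:char} and Lemma~\ref{lem:notin}, no member of
  $\mathcal{L}$ has a listed minor. A matroid outside $\mathcal{L}$
  has an excluded minor of $\mathcal{L}$ as a minor, so it has a
  listed minor by Lemma~\ref{lem:crosslist} or Lemma~\ref{lem:last}.
\end{proof}

For completeness, we also check that nothing can be dropped from the
list.

\begin{prop}
  Every proper minor of a matroid in items (1)--(5) is in
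  $\mathcal{L}$.
\end{prop}

\begin{proof}
  No listed matroid has fewer than six elements, so
  Theorem~\ref{thm:main} settles item (4). For the others we remove
  one element $e$, working up to duality. Two sets that do not cross
  are segments of a common linear order. So, by
  Proposition~\ref{prop:order}(b), a matroid is in $\mathcal{L}$ if
  its bases are the $r$-sets that obey upper bounds on their
  intersections with at most two such sets. Any description of bases
  by upper bounds is inherited when $e$ is removed; contracting $e$
  lowers the bounds on the sets that contain it by one.

  The matroid $A_n$ is given by bounds on its circuit-hyperplanes $F$
  and $G$. If $e$ is in both or neither, then $F-e$ and $G-e$ do not
  cross in $E-e$. If, say, $e\in F-G$, then deleting $e$ makes the
  bound on $F$ vacuous, and contracting $e$ does the same for $G$.

  The matroid $B_{n,k}$ is given by bounds on three disjoint circuits.
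  Deleting $e$ makes the bound on its own circuit vacuous. Contracting
  $e$ does the same for a defining $n$-circuit that avoids $e$.

  Finally, $D_n$ and $R_3$ have the form $\widehat{N}$ and are given
  by bounds on $E(N)$ and on two disjoint circuits $X,Y\subseteq E(N)$
  of size $r(N)$. If $e\in E(N)$ is contracted, then the bound on a
  circuit $X$ or $Y$ that avoids $e$ follows from the bound on
  $E(N)-e$. If $e\in X\cup Y$ is deleted, then the bound on its
  circuit is vacuous. In $R_3\del y$, the bound on $X\cup Y$ follows
  from the other two. If $e\notin E(N)$, then contracting $e$ makes
  the bound on $E(N)$ vacuous, while deleting $e$ gives
  $N\oplus U_{1,1}$, where $N$ is given by the bounds on $X$ and $Y$.
\end{proof}

\end{document}
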